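\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\def\co{\colon\thinspace}

\begin{document}

\title[Metabelian representations and transversality]{Metabelian $\boldsymbol{\SL(n,\CC)}$ representations of knot groups: deformations via transversality}
\author{Claude}
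\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\al$ be an irreducible metabelian $\SL(n,\CC)$ representation of a knot group whose first cohomology with adjoint coefficients has dimension $n-1$. Boden and Friedl proved that $\al$ has finite image, that the $\SL(n,\CC)$ and $SU(n)$ character varieties are smooth of dimension $n-1$ at its character, and that no nearby character is metabelian. We give a short proof of this theorem. A Heegaard splitting yields $n-1$ explicit trace identities among the relators of the knot group, and both smoothness and finiteness are read off from the first derivative of these identities.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a knot in an integral homology 3-sphere, with exterior $N_K$ and group $\pi=\pi_1(N_K)$. A representation of $\pi$ is \emph{metabelian} if it maps the commutator subgroup $\pi'$ to an abelian group. Boden and Friedl classified the irreducible metabelian $\SL(n,\CC)$ representations of $\pi$ in \cite{BF08} and studied their deformations in \cite{BF14}. This paper gives an elementary proof of the main theorem of \cite{BF14}.

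The statement requires some notation. Write $R_n(N_K)=\Hom(\pi,\SL(n,\CC))$, and let $X_n(N_K)$ be the character variety, that is, the algebraic quotient of $R_n(N_K)$ by conjugation. The quotient map $t$ sends $\al$ to its character $\xi_\al=\tr\circ\,\al$. The characters of $SU(n)$ representations form a subset $X_{SU(n)}(N_K)$ of $X_n(N_K)$. Finally, $sl(n,\CC)_{\ad\al}$ denotes the Lie algebra with the action $\ga\cdot Y=\al(\ga)Y\al(\ga)^{-1}$ of $\pi$.

\begin{thm}[Boden--Friedl]\label{thm1}
Every irreducible metabelian representation $\al\co\pi\to\SL(n,\CC)$ satisfies $\dim H^1(N_K;sl(n,\CC)_{\ad\al})\geq n-1$. When equality holds, the image of $\al$ is finite, $\al$ is conjugate into $SU(n)$, and $\xi_\al$ has an open neighborhood $U\subset X_n(N_K)$, consisting of irreducible characters, with these properties:
\begin{enumerate}
\item[(i)] $X_n(N_K)$ is smooth at $\xi_\al$, and $U$ is a complex manifold of dimension $n-1$.
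\item[(ii)] $X_{SU(n)}(N_K)$ is smooth at $\xi_\al$, and $U\cap X_{SU(n)}(N_K)$ is a real analytic manifold of dimension $n-1$.
\item[(iii)] $U$ contains no metabelian character other than $\xi_\al$.
\end{enumerate}
\end{thm}

Two approaches to the smoothness in (i) are in the literature. The one taken in \cite{BF14} comes from \cite{HPS01,AHJ10}; see also \cite[\S3]{He16}. It uses Poincar\'e duality and the smoothness of the representation variety of $\partial N_K$ to show that an infinite sequence of obstructions vanishes, and then applies Artin's theorem \cite{Ar68} to the resulting formal deformations.

The other approach compares a lower bound for the dimension of $X_n(N_K)$ with the upper bound given by cohomology. The lower bound is due to Thurston for $n=2$ \cite[Proposition 3.2.1]{CS83}. Falbel and Guilloux \cite{FG17} extended it to higher rank by drilling out an arc and estimating codimensions, using the local structure of the representation varieties of the torus and the genus two surface. They assume strong irreducibility, which fails for metabelian representations, but Porti's generalization \cite[Theorem 1.2]{Po22} covers this case. Such a bound does not by itself give the finiteness of the image or (iii).

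Our proof uses no obstruction theory, no duality, and no representation varieties of surfaces. We present $\pi$ with relators $r_1,\dots,r_k$ for which
\[
\ell m\ell^{-1}=[a_1,r_1]\cdots[a_k,r_k]\,m
\]
holds in the free group, where $m$ represents a meridian. Taking traces of powers gives $n-1$ identities, and Schur's lemma shows that they are independent at $\al$. The hypothesis on $H^1$ then says exactly that $R_n(N_K)$ is a transverse intersection inside the manifold that these identities define. The same linear algebra, restricted to diagonal matrices, gives the finiteness statements, and (ii) follows from (i) by taking real points. Apart from textbook material, we quote only the general fact that $t$ is a principal bundle over the irreducible characters.

Several of the ingredients have precedents. Viewing a representation space as an intersection by means of a splitting is Casson's idea \cite{AM90}, and it is related to Thurston's drilling. For $SU(2)$ representations of knot groups, smoothness when $\dim H^1=1$ is \cite[Proposition 1]{HK97}, and this condition is expressed as transversality for a plat decomposition in \cite{He03} and \cite[\S3.3]{Du06}. That identities among equations can force their zero set to be smooth is a general principle, stated for instance in \cite[\S4.2]{CSS14}. The normal form in Lemma \ref{lem-normal}(i), which we reprove, is from \cite[Theorem 3.3]{BF08}, and the splitting of $sl(n,\CC)$ in \S\ref{sec-SU} is a coarse form of the one in \cite[\S3.1]{BF14}. What is new here is the use of the trace map \eqref{eq-Phi} to obtain the whole theorem from one derivative.

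\section{Metabelian representations of knot groups}

In this section we put metabelian representations in a normal form and choose a presentation of $\pi$. The case $n=1$ of Theorem \ref{thm1} is trivial, so let $n\geq2$. We abbreviate $G=\SL(n,\CC)$, $\fg=sl(n,\CC)$, $d=n^2-1$ and $[x,y]=xyx^{-1}y^{-1}$.

\subsection{A normal form}
Fix a meridian $\mu\in\pi$. It generates $H_1(N_K)\cong\ZZ$, so $\pi=\pi'\rtimes\langle\mu\rangle$. Let $T\subset G$ be the diagonal subgroup, and define $P\in SU(n)$ on the standard basis by
\[
Pe_j=e_{j+1}\quad(1\leq j<n),\qquad Pe_n=(-1)^{n-1}e_1 .
\]
Then $P$ has finite order and normalizes $T$. The matrices $I,P,\dots,P^{n-1}$ are linearly independent, and all but the first have zero diagonal. Set
\[
M=\{\rho\in R_n(N_K)\mid \rho(\mu)=P \text{ and } \rho(\pi')\subset T\}.
\]

\begin{lem}\label{lem-normal}
\begin{enumerate}
\item[(i)] Each irreducible metabelian representation $\al\co\pi\to G$ is conjugate to an element of $M$.
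\item[(ii)] Pointwise multiplication on $\pi'$ makes $M$ an algebraic group.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The commuting matrices in $\al(\pi')$ have at least one common eigenspace. These eigenspaces are linearly independent, and $B=\al(\mu)$ permutes them. Choose one of them, $E$. Let $p\geq1$ be minimal with $B^pE=E$, and let $v\in E$ be an eigenvector of $B^p$. The vectors $v,Bv,\dots,B^{p-1}v$ lie in distinct common eigenspaces and span a $\pi$--invariant subspace. By irreducibility they form a basis, so $p=n$. In this basis $\al(\pi')$ is diagonal, and $\det B=1$ forces $B=P$.

(ii) Restriction to $\pi'$ identifies $M$ with the set of homomorphisms $u\co\pi'\to T$ satisfying $u(\mu\ga\mu^{-1})=Pu(\ga)P^{-1}$. These form a group because $T$ is abelian. Choose $\ga_1,\dots,\ga_s\in\pi'$ which together with $\mu$ generate $\pi$. Evaluation on the $\ga_i$ embeds $M$ in $T^s$ as the subgroup cut out by the relations of $\pi$, and this is Zariski closed.
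\end{proof}

\subsection{A presentation of the knot group}
The topology of $N_K$ enters through the following standard description of a Heegaard splitting.

\begin{lem}\label{lem-pres}
For some $k\geq0$, a free group $F$ of rank $k+1$ has a generating set $m,\ell,a_1,r_1,\dots,a_k,r_k$ such that $\pi=F/\langle\!\langle r_1,\dots,r_k\rangle\!\rangle$, the element $m$ maps to $\mu$, and
\begin{equation}\label{eq-id}
\ell m\ell^{-1}=[a_1,r_1]\cdots[a_k,r_k]\,m\quad\text{in }F.
\end{equation}
\end{lem}

\begin{proof}
Build $N_K$ from a collar of $\partial N_K$ by attaching $k$ one-handles, followed by two- and three-handles. The latter form a handlebody $V$, whose boundary $S$ is the connected sum of $\partial N_K$ with one torus for each one-handle. Thus $\pi_1(S)$ has standard generators $m,\ell,a_1,r_1,\dots,a_k,r_k$ with
\[
[\ell,m]=[a_1,r_1]\cdots[a_k,r_k],
\]
where $m$ is the meridian and $r_i$ is freely homotopic to the belt circle of the $i$-th one-handle. The group $F=\pi_1(V)$ is free of rank $k+1$, and $\pi_1(S)\to F$ is onto. We use the same letters for the images of the generators in $F$. Viewed from $V$, the one-handles are two-handles attached along the $r_i$, and only a collar remains. Hence $\pi=F/\langle\!\langle r_1,\dots,r_k\rangle\!\rangle$.
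\end{proof}

\section{Twisted cohomology and characters}

Here we recall how cocycles arise as tangent vectors, and how smoothness passes from representations to characters.

\subsection{Cocycles}
Let $R_F=\Hom(F,G)\cong G^{k+1}$, and define
\[
r\co R_F\to G^k,\qquad r(\rho)=(\rho(r_1),\dots,\rho(r_k)).
\]
Then $R_n(N_K)=r^{-1}(\one)$, where $\one=(I,\dots,I)$. Fix an irreducible $\al\in R_n(N_K)$, and let $F$ and $\pi$ act on $\fg$ by $\ad\al$.

Following Weil \cite{We64}, we associate to a path $\rho_s$ in $R_F$ with $\rho_0=\al$ the map $z(w)=\frac{d}{ds}\big|_{s=0}\rho_s(w)\al(w)^{-1}$. It is a cocycle, meaning that $z(vw)=z(v)+v\cdot z(w)$. A cocycle on $F$ may be prescribed freely on a basis, so this identifies $T_\al R_F$ with the space $Z^1(F;\fg)\cong\fg^{k+1}$ of cocycles. The derivative of $r$ at $\al$ becomes
\[
D\co Z^1(F;\fg)\to\fg^k,\qquad Dz=(z(r_1),\dots,z(r_k)),
\]
and its kernel is $Z^1(\pi;\fg)$.

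By Schur's lemma, the coboundaries $\ga\mapsto Y-\ga\cdot Y$ form a space of dimension $d$. Put $h=\dim H^1(N_K;\fg)=\dim H^1(\pi;\fg)$. Then
\begin{equation}\label{eq-count}
\dim\ker D=d+h,\qquad \dim\im D=kd-h .
\end{equation}

\subsection{Irreducible characters}\label{sec-quot}
The following is true for every finitely generated group; see \cite{Lu73} and \cite[Chapter 1]{LM85}. The irreducible representations are the preimage under $t$ of a Zariski open set of characters, and over this set $t$ is a principal $\PGL(n,\CC)$--bundle, locally trivial in the \'etale and hence in the analytic topology.

Consequently, if $R_n(N_K)$ is smooth of dimension $d+h$ at an irreducible $\al$, then $X_n(N_K)$ is smooth of dimension $h$ at $\xi_\al$, and $t$ is a submersion at $\al$.

\section{Main results}

Throughout this section $\al\in M$ is irreducible. We differentiate the trace identities in \S\ref{sec-coh}, deduce smoothness in \S\ref{sec-smooth}, and treat finiteness and unitary characters in \S\ref{sec-SU}. Theorem \ref{thm1} is assembled in \S\ref{sec-proof}.

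\subsection{Cohomology arguments}\label{sec-coh}
Define $\Phi\co R_F\times G^k\to\CC^{n-1}$ by
\begin{equation}\label{eq-Phi}
\Phi_j(\rho,y)=\tr\Big(\big([\rho(a_1),y_1]\cdots[\rho(a_k),y_k]\,\rho(m)\big)^j\Big)-\tr\big(\rho(m)^j\big)
\end{equation}
for $1\leq j\leq n-1$. For \emph{every} $\rho\in R_F$ we have
\begin{equation}\label{eq-vanish}
\Phi(\rho,\one)=0\qquad\text{and}\qquad\Phi(\rho,r(\rho))=0 .
\end{equation}
The first equation is clear, and the second follows from \eqref{eq-id} because conjugate matrices have equal traces.

By the first equation, the derivative of $\Phi$ at $(\al,\one)$ has the form $(z,Y)\mapsto L(Y)$ for a linear map $L\co\fg^k\to\CC^{n-1}$. Put $A_i=\al(a_i)$. The derivative of $[A_i,\exp(sY_i)]$ at $s=0$ is $A_iY_iA_i^{-1}-Y_i$, so
\begin{equation}\label{eq-L}
L_j(Y)=j\sum_{i=1}^k\tr\big((A_iY_iA_i^{-1}-Y_i)P^j\big).
\end{equation}

\begin{prop}\label{prop-exact}
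The map $L$ is onto, and $\im D\subset\ker L$. Moreover $h\geq n-1$, with equality if and only if $\im D=\ker L$.
\end{prop}

\begin{proof}
Suppose $\sum_jc_jL_j=0$, and set $Q=\sum_{j=1}^{n-1}jc_jP^j$. By \eqref{eq-L},
\[
\tr\big(Y(A_i^{-1}QA_i-Q)\big)=0\quad\text{for all $i$ and all $Y\in\fg$.}
\]
The matrix $A_i^{-1}QA_i-Q$ lies in $\fg$, where the trace form is nondegenerate, so $Q$ commutes with each $A_i$. As a polynomial in $P$, it also commutes with $\al(m)=P$ and with $\al(\ell)$, since $m$ and $\ell$ commute in $\pi$. These matrices generate $\al(\pi)$, so $Q$ is scalar by Schur's lemma. The independence of $I,P,\dots,P^{n-1}$ now gives $c_j=0$ for all $j$. Hence $L$ is onto.

Differentiating the second equation in \eqref{eq-vanish} gives $LD=0$. The last assertion follows because $\dim\ker L=kd-(n-1)$, while $\dim\im D=kd-h$ by \eqref{eq-count}.
\end{proof}

\subsection{Smooth points in $\boldsymbol{X_n(N_K)}$}\label{sec-smooth}
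We now read the equality $\im D=\ker L$ as a transversality condition.

\begin{prop}\label{prop-smooth}
If $h=n-1$, then $R_n(N_K)$ is smooth of dimension $d+n-1$ at $\al$, and $X_n(N_K)$ is smooth of dimension $n-1$ at $\xi_\al$.
\end{prop}

\begin{proof}
Since $L$ is onto, $Z=\Phi^{-1}(0)$ is a complex manifold near $(\al,\one)$, with tangent space $Z^1(F;\fg)\oplus\ker L$ at that point. By \eqref{eq-vanish}, $Z$ contains both $R_F\times\{\one\}$ and the graph of $r$. The tangent spaces of these two submanifolds are $\{(z,0)\}$ and $\{(z,Dz)\}$, whose sum is $Z^1(F;\fg)\oplus\im D$. By Proposition \ref{prop-exact}, the two submanifolds are therefore transverse in $Z$ at $(\al,\one)$.

Their intersection is $R_n(N_K)\times\{\one\}$. So near $\al$, the set $R_n(N_K)$ is a complex manifold of dimension $\dim\ker D=d+n-1$. Its Zariski tangent space lies in $\ker D$, so $\al$ is also a smooth point in the algebraic sense. The statement for $X_n(N_K)$ follows from \S\ref{sec-quot}.
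\end{proof}

\begin{remark}
So far we have used only that $\al$ is irreducible and that the minimal polynomial of $\al(\mu)$ has degree $n$. Propositions \ref{prop-exact} and \ref{prop-smooth} hold for all such representations.
\end{remark}

\subsection{Finiteness and $\boldsymbol{SU(n)}$ results}\label{sec-SU}
Next we restrict the equality $\im D=\ker L$ to diagonal matrices.

\begin{prop}\label{prop-finite}
If $h=n-1$, then $M$ is finite and $\al(\pi)$ is a finite subgroup of $SU(n)$.
\end{prop}

\begin{proof}
Write $\fg=\ft\oplus\fm$, where $\ft$ consists of the diagonal matrices in $\fg$ and $\fm$ of the matrices with zero diagonal. The image of $\al$ consists of monomial matrices, so both summands are $\pi$--invariant and $D$ splits accordingly. Since $P^j$ has zero diagonal for $0<j<n$, formula \eqref{eq-L} gives
\[
\ft^k\subset\ker L=\im D .
\]
Thus $D$ maps $Z^1(F;\ft)\cong\ft^{k+1}$ onto $\ft^k$, and $\dim Z^1(\pi;\ft)=\dim\ft$.

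The coboundary of $Y\in\ft$ takes the value $Y-PYP^{-1}$ at $\mu$. This expression defines an automorphism of $\ft$, because a diagonal matrix commuting with $P$ is scalar. Hence evaluation at $\mu$ maps $Z^1(\pi;\ft)$ onto $\ft$, and by the dimension count it is injective. But a tangent vector to $M$ at $\al$ is a cocycle with values in $\ft$ that vanishes at $\mu$. So the algebraic group $M$ has dimension zero and is finite.

If $q=|M|$, then $\al(\ga)^q=I$ for all $\ga\in\pi'$. Thus $\al(\pi')$ consists of diagonal matrices whose diagonal entries are $q$-th roots of unity. It follows that $\al(\pi)=\al(\pi')\langle P\rangle$ is finite and lies in $SU(n)$.
\end{proof}

Consider the antiholomorphic involutions of $R_n(N_K)$ and $X_n(N_K)$, both denoted $\si$, given by
\[
(\si\rho)(\ga)=\big(\overline{\rho(\ga)}^{\,\mathsf T}\big)^{-1},\qquad(\si\xi)(\ga)=\overline{\xi(\ga^{-1})}.
\]
They satisfy $t\si=\si t$. Their fixed sets $R^\si$ and $X^\si$ are real algebraic sets, and $R^\si=\Hom(\pi,SU(n))$. Hence $X_{SU(n)}(N_K)=t(R^\si)\subset X^\si$.

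\begin{prop}\label{prop-SU}
If $h=n-1$, then near $\xi_\al$ the set $X_{SU(n)}(N_K)$ coincides with $X^\si$, which is smooth of real dimension $n-1$ there.
\end{prop}

\begin{proof}
By Proposition \ref{prop-finite}, $\si$ fixes $\al$ and $\xi_\al$, and by Proposition \ref{prop-smooth} these are smooth points. An antiholomorphic involution of a complex manifold is complex conjugation in suitable coordinates at any fixed point. So $R^\si$ and $X^\si$ are real analytic manifolds near these points, with tangent spaces the fixed subspaces of $d\si$, and $X^\si$ has real dimension $n-1$.

By \S\ref{sec-quot}, any vector $v$ tangent to $X^\si$ at $\xi_\al$ equals $dt(w)$ for some $w$ tangent to $R_n(N_K)$ at $\al$. Then $\frac12(w+d\si(w))$ is tangent to $R^\si$ and also maps to $v$. Thus $t\co R^\si\to X^\si$ is a submersion at $\al$, and its image contains a neighborhood of $\xi_\al$ in $X^\si$.
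\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec-proof}
By Lemma \ref{lem-normal} we may conjugate $\al$ into $M$, and Proposition \ref{prop-exact} gives $h\geq n-1$. Suppose $h=n-1$. Then $\al$ is unitary with finite image by Proposition \ref{prop-finite}. Every sufficiently small open neighborhood $U$ of $\xi_\al$ consists of irreducible characters, and it satisfies (i) and (ii) by Propositions \ref{prop-smooth} and \ref{prop-SU}. Any metabelian character in $U$ is irreducible, so by Lemma \ref{lem-normal} it lies in $t(M)$. This set is finite by Proposition \ref{prop-finite}, and shrinking $U$ gives (iii). \qed

\end{document}
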